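\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sharp weak type bounds for radial measures]{Sharp growth of weak type bounds for high dimensional maximal operators defined by radial measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25}

\begin{abstract}
Aldaz and P\'erez L\'azaro proved that, for radially decreasing densities obeying mild growth conditions, the weak type $(p,p)$ constants of the centered maximal operator increase exponentially with the dimension $d$ when $p<1.0378$. We enlarge this range to $p<2$, which is optimal. We also find the exact order of the smallest constant among finite measures with bounded, radially decreasing densities. It is $d^{(p-1)/(2p)}\Lambda_p^d$, with an explicit $\Lambda_p>1$, for $1<p<2$; it is $d^{1/6}$ for $p=2$; and it is $1$ for $p>2$. In all three cases the order is attained by Lebesgue measure on a ball. For $p=1$, the constant of every such measure equals $(2/\sqrt3)^d$ up to a factor $O(\sqrt d)$.
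\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a locally finite Borel measure on $\mathbb R^d$, and let $B(x,\rho)$ be the closed euclidean ball with center $x$ and radius $\rho$. The centered Hardy--Littlewood maximal operator of $\mu$ is
\[
M_\mu g(x):=\sup_{\{\rho>0:\ \mu(B(x,\rho))>0\}}\frac1{\mu(B(x,\rho))}\int_{B(x,\rho)}|g|\,d\mu .
\]
We write $c_{p,d,\mu}$ and $C_{p,d,\mu}$ for the least constants in
\[
\lambda\,\mu(\{M_\mu g\ge\lambda\})^{1/p}\le c_{p,d,\mu}\|g\|_p,
\qquad \|M_\mu g\|_p\le C_{p,d,\mu}\|g\|_p ,
\]
and study how they depend on $d$ when $\mu$ is rotationally invariant.

For Lebesgue measure and $p>1$, the strong type constants are bounded in $d$ by a theorem of E. M. Stein, cf. \cite{StSt}. The weak type $(1,1)$ bound $O(d)$ of Stein and J. O. Str\"omberg \cite{StSt} has been lowered in recent preprints to $O(\sqrt d\log d)$ \cite{SpSt} and then to $O(\log\log d)$ \cite{W}.

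Finite measures with bounded, radially decreasing densities behave differently. J. M. Aldaz \cite{A1} showed that their constants $c_{1,d,\mu}$ grow exponentially. A. Criado \cite{Cr} extended this to $p<1.0048$. Independently, Aldaz and J. P\'erez L\'azaro \cite[Theorem 3.4]{AP1} obtained, for a larger class of densities, a lower bound of order $(2^{1/p}55^{-1/6})^d$, which grows when $p<1.0378$. To our knowledge this is still the best general lower bound.

More is known about particular measures. Criado and P. Sj\"ogren \cite{CS} proved exponential growth for all $p<\infty$ in the gaussian case; see \cite{AP2} for power weights. For Lebesgue measure on the unit ball, they proved exponential growth when $p<2$. They also obtained uniform bounds for this measure \emph{on radially decreasing functions}, of strong type when $p>2$ and of restricted weak type when $p=2$. As for upper bounds, $c_{1,d,\mu}$ never exceeds the kissing number of $\mathbb R^d$ \cite{A2}, so it is $O(1.33^d)$.

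Here we determine the exact order of both extremes, for every $p$. Let $\mathcal R_d$ be the class of nonzero measures on $\mathbb R^d$ having a radial, nonincreasing density and satisfying
\begin{equation}\label{H}
\sup_{b>0}\ b^{-d/3}\mu(B(0,b))<\infty .
\end{equation}
No control on the size of the supremum is required, so $\mathcal R_d$ contains all the finite measures with bounded, radially decreasing densities. For $1\le p<2$ put
\[
\Lambda_p:=\frac{p+1}{\sqrt{3(2p-1)}}\left(\frac{9(p-1)}{(p+1)(2p-1)}\right)^{\frac{p-1}{2p}},
\]
where $\Lambda_1=2/\sqrt3$. These numbers exceed $1$. Set
\[
W_p(d):=\begin{cases} d^{\frac{p-1}{2p}}\Lambda_p^d, & 1\le p<2,\\ d^{1/6}, & p=2,\\ 1, & 2<p<\infty.\end{cases}
\]
We prove (Corollary \ref{main}) that, up to factors depending only on $p$,
\begin{equation}\label{extremes}
\inf_{\mu\in\mathcal R_d}c_{p,d,\mu}\asymp W_p(d),\qquad
\sup_{\mu\in\mathcal R_d}c_{p,d,\mu}\asymp\left(\sqrt d\,\Lambda_1^d\right)^{1/p}.
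\end{equation}

The lower bound for the infimum is Theorem \ref{lower}. In Theorem \ref{growth} we get exponential growth for all $p<2$ under the hypotheses of \cite{AP1}, and in fact under weaker ones. Theorem \ref{ball} gives the matching strong type estimate for the unit ball, on arbitrary functions. Theorem \ref{upper} gives the upper bound for the supremum, for all rotationally invariant measures. In particular, $c_{1,d,\mu}^{1/d}\to2/\sqrt3$ for the gaussian measures. This upper bound cannot be deduced from estimates on kissing numbers, which are at least of order $d^{3/2}\Lambda_1^d$ \cite{JJP}.

Several ingredients come from earlier work. The idea of working at a radius where the growth of $\mu(B(0,b))$ slows down, and of measuring balls through spherical caps, is from \cite{A1} and \cite{AP1}. The exponent $2$ and the quotient (\ref{quot}) below appear, for the unit ball, in \cite{CS}. The comparison with a one dimensional uncentered operator follows \cite{MeSo}. Other borrowed arguments are credited where they are used. The main new point in the lower bound is that the caps cut by a ball lie below a tangent power function. This allows us to compare a general density with that of the unit ball, losing only a constant factor.

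\section{Notation and preliminary results}

We write $q:=p/(p-1)$ and $n:=d-1$. Unless otherwise stated, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $p$. We always have $1\le c_{p,d,\mu}\le C_{p,d,\mu}$, and $c_{p,d,\mu}\le c_{1,d,\mu}^{1/p}$ by Jensen's inequality. By the Besicovitch covering theorem and interpolation, $c_{1,d,\mu}$ and $C_{p,d,\mu}$ ($p>1$) have upper bounds independent of $\mu$. So in all proofs \emph{we may assume that $d$ is large}. The constants do not change if $\mu$ is dilated or multiplied by a positive number.

Let $\sigma$ be normalized area on $\mathbb S^{d-1}$. In polar coordinates a rotationally invariant $\mu$ becomes $m\otimes\sigma$, with $m$ a measure on $[0,\infty)$. We abbreviate $m(b):=m([0,b])=\mu(B(0,b))$. Let $\tau$ be the measure with $\tau([0,b])=b^d$. When $\mu$ has a nonincreasing density we write $dm=f\,d\tau$, with $f$ nonincreasing. Normalized Lebesgue measure on $B(0,1)$, which corresponds to $f=\chi_{(0,1]}$, is denoted by $\nu_d$.

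Caps will be measured by their height or by their chordal radius:
\[
S(z):=\sigma(\{\eta:\eta_1\ge z\}),\qquad V(s):=\sigma(\{\eta:|\eta-e_1|\le s\})=S(1-s^2/2).
\]
Recall that $\eta_1$ has density $\gamma_d(1-z^2)^{(d-3)/2}$ on $[-1,1]$, where $\gamma_d\asymp\sqrt d$. The following estimate is standard, cf. \cite[Lemma 2.1]{AP1}.

\begin{lemma}\label{caps}
The function $V(s)/s^n$ is nonincreasing, and
\[
S(z)\asymp\frac{(1-z^2)^{n/2}}{1+z\sqrt d}\qquad(0\le z\le1).
\]
In particular, $V(s)\asymp d^{-1/2}s^n(1-s^2/4)^{n/2}$ for $s\le1$, and $1/V(1)\asymp\sqrt d\,\Lambda_1^d$.
\end{lemma}

\begin{proof}
The first claim follows from $V'(s)=\gamma_ds^{n-1}(1-s^2/4)_+^{(d-3)/2}$. Substituting $1-\eta_1^2=(1-z^2)(1-v)$ we get
\[
S(z)=\frac{\gamma_d}2(1-z^2)^{n/2}\int_0^1\frac{(1-v)^{(d-3)/2}}{\sqrt{z^2+v-vz^2}}\,dv .
\]
Since $z^2+v-vz^2\asymp z^2+v$, the integral has order $1/(dz+\sqrt d)$.
\end{proof}

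For $r,b>0$ we always write $R:=r^2$ and
\[
z_r(b):=\frac{1+b^2-R}{2b},\qquad T_r(b):=1-z_r(b)^2,\qquad K_r(b):=S(z_r(b)).
\]
Thus $K_r(b)$ is the proportion of the sphere $\{|y|=b\}$ that lies in $B(e_1,r)$, and $K_r(1)=V(r)$. If $|x|=a>0$, the proportion lying in $B(x,ar)$ is $K_r(b/a)$.

Let $\mathcal U$ be the uncentered maximal operator of $m$, taken over all intervals. It is of weak type $(1,1)$ with constant $2$, and hence bounded on $L^p(m)$ uniformly in $m$ for $p>1$. The sublevel sets of $z_r$ are intervals. So the nonempty superlevel sets of $b\mapsto\min\{K_r(b/a),V(r)\}$ are intervals containing $a$. Integrating over the levels we obtain, for $G\ge0$,
\begin{equation}\label{onedim}
\int_{(0,\infty)}\min\{K_r(b/a),V(r)\}\,G(b)\,dm(b)\le\mathcal UG(a)\,\mu(B(x,ar)).
\end{equation}

Next we compare $T_r(b)$ with $T_r(1)=R(4-R)/4$. Expanding the squares, for $0<R<4$ we have
\begin{equation}\label{quot}
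\frac{b^2T_r(b)}{T_r(1)}=1-\frac{\Delta(2R+\Delta)}{R(4-R)},\qquad \Delta:=1-b^2 .
\end{equation}
We parametrize $b\in(0,1]$, decreasingly, by $t\in[0,1)$:
\begin{equation}\label{param}
b^2=1-\frac{t^2}{2-t}=\frac{(1-t)(2+t)}{2-t}.
\end{equation}
Then $(2-t)(2R+\Delta)=R(4-R)+(R-t)^2$, and (\ref{quot}) becomes
\begin{equation}\label{identity}
\frac{T_r(b)}{T_r(1)}=\frac4{4-t^2}\left(1-\frac{t^2(R-t)^2}{4(1-t)R(4-R)}\right).
\end{equation}
So for fixed $b<1$ the quotient is largest when $R=t$. For $p>1$ define
\[
H(b):=(1-t^2/4)^{-d/2},\qquad F(t):=\frac1q\log b^2-\log(1-t^2/4).
\]
Differentiating, and writing $t_p:=(4-2p)/(p+1)$, we find that
\begin{equation}\label{F}
H^q\,d\tau=\frac d2\,\frac{t(4-t)\,e^{qdF(t)/2}}{(1-t)(4-t^2)}\,dt,
\qquad F'(t)=\frac{p+1}p\,\frac{t\,(t_p-t)}{(1-t)(4-t^2)} .
\end{equation}
If $1<p<2$, then $F$ increases from $F(0)=0$ to its maximum at $t_p$. At that point
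\[
b^2=\frac{9(p-1)}{(p+1)(2p-1)},\qquad\frac4{4-t_p^2}=\frac{(p+1)^2}{3(2p-1)},
\]
so $\Lambda_p=e^{F(t_p)/2}>1$.

\begin{lemma}\label{laplace}
For $1<p<\infty$ and $d\ge q+1$, $\int_0^1(H(b)/b)^q\,d\tau(b)\lesssim W_p(d)^q$.
\end{lemma}

\begin{proof}
Fix $t_*$ with $\max\{t_p,0\}<t_*<1$, and use (\ref{F}). On $[t_*,1)$ the integrand is $d\,e^{q(d-q-1)F/2}$ times an integrable function independent of $d$. This part is $O(d\,e^{qdF(t_*)/2})$, which is admissible because $F(t_*)<\max F$. The rest is at most a constant times $d\int_0^{t_*}t\,e^{qdF/2}dt$. On $[0,t_*]$, for some $c=c(p)>0$,
\[
F(t)\le F(t_p)-c(t-t_p)^2,\qquad F(t)\le-ct^3,\qquad F(t)\le-ct^2,
\]
according to whether $p<2$, $p=2$ or $p>2$. This gives $O(\sqrt d\,\Lambda_p^{qd})$, $O(d^{1/3})$ and $O(1)$ respectively.
\end{proof}

Finally, let $M_{\mathbb S}$ be the centered maximal operator over caps of $\mathbb S^{d-1}$. Whether it has bounds independent of $d$ was asked in \cite[Section 2]{AP2}. Stein's method of rotations gives the answer.

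\begin{lemma}\label{sphere}
For $1<p<\infty$, $\|M_{\mathbb S}g\|_{L^p(\sigma)}\lesssim\|g\|_{L^p(\sigma)}$.
\end{lemma}

\begin{proof}
We may assume that $p<2$ and that $g\ge0$ is a polynomial. Let $A_\theta g(\omega)$ be the mean of $g$ over the points at angle $\theta$ from $\omega$, and let $A_*g:=\sup_{0<\theta\le\pi/2}A_\theta g$. Since $M_{\mathbb S}g\le A_*g+2\|g\|_1$, it is enough to bound $A_*$.

Fix an integer $k>q$. The corresponding operator $A_*^{(k)}$ on $\mathbb S^k$ is bounded on $L^p$. This is the spherical maximal theorem on $\mathbb S^k$, cf. \cite{SoSt}; we include a proof along the lines of \cite{RdF}. Let $\Pi_s$ be the Poisson operator, which multiplies harmonics of degree $l$ by $e^{-sl}$. For $s\lesssim1$ its kernel at distance $\delta$ is $O(s(s+\delta)^{-k-1})$. Put $Q_s:=I-(I-\Pi_s)^k$ and write $A^{(k)}_\theta=\sum_{j\ge0}A_{\theta,j}$, where
\[
A_{\theta,0}:=A^{(k)}_\theta Q_\theta,\qquad A_{\theta,j}:=A^{(k)}_\theta(Q_{2^{-j}\theta}-Q_{2^{1-j}\theta})\quad(j\ge1).
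\]
The measure defining $A^{(k)}_\theta$ gives mass $O((s/\theta)^{k-1})$ to caps of radius $s$. Hence the kernel of $A_{\theta,j}$ is $O(2^j\theta(\theta+\delta)^{-k-1})$, and $\sup_\theta|A_{\theta,j}g|$ has weak type $(1,1)$ constant $O(2^j)$.

The multiplier $\phi_l(\theta)$ of $A^{(k)}_\theta$ is a normalized Gegenbauer polynomial. It satisfies $|\phi_l|+|\phi_l'|/l\lesssim(l\theta)^{-(k-1)/2}$ for $l\ge1$ and $\theta\le\pi/2$ \cite[Theorem 7.32.2]{Sz}. So for $j\ge1$ the multiplier $\psi$ of $A_{\theta,j}$ satisfies
\[
|\psi|+2^{-j}|\theta\,\partial_\theta\psi|\lesssim2^{-j(k-1)/2}\min\{v,1/v\},\qquad v:=2^{-j}l\theta .
\]
From $\sup_\theta|A_{\theta,j}g|^2\le2\int_0^{\pi/2}|A_{\theta,j}g|\,|\partial_\theta A_{\theta,j}g|\,d\theta$, Cauchy--Schwarz and Parseval, we get the $L^2$ bound $O(2^{j(1-k/2)})$. Interpolation gives the $L^p$ bound $O(2^{j(1-k/q)})$, which is summable.

Now regard $\mathbb S^k$ as a great subsphere of $\mathbb S^{d-1}$ through $e_1$. For $U\in O(d)$ let $g_U$ be the restriction of $g\circ U$ to $\mathbb S^k$. Then $A_\theta g(Ue_1)$ is the average of $A^{(k)}_\theta g_{UU'}(e_1)$ over the $U'\in O(d)$ that fix $e_1$. By Jensen's inequality and the invariance of Haar measure,
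\begin{align*}
\|A_*g\|_p^p&\le\int|A_*^{(k)}g_U(e_1)|^p\,dU=\int\|A_*^{(k)}g_U\|_{L^p(\mathbb S^k)}^p\,dU\\
&\lesssim\int\|g_U\|_{L^p(\mathbb S^k)}^p\,dU=\|g\|_p^p .\qedhere
\end{align*}
\end{proof}

\section{Lower weak type bounds for radially decreasing densities}

Given $1<p\le2$, we fix throughout this section
\[
R=r^2:=\begin{cases}t_p,&p<2,\\ d^{-1/3},&p=2,\end{cases}\qquad
\alpha:=\frac{2-R}{4-R},\qquad \ell(b):=\left(\frac{T_r(b)}{T_r(1)}\right)_+^{n/2}.
\]
Let $b_*$ be the value of $b$ given by $t=R$ in (\ref{param}). Note that $\alpha=(2p-1)/(3p)>1/3$ if $p<2$, while $2/5\le\alpha\le1/2$ if $p=2$. Since $z_r\ge\sqrt{1-R}\gtrsim1$, Lemma \ref{caps} shows that $K_r\asymp V(r)\ell$. Both functions vanish outside $(1-r,1+r)$.

We need two properties of $\ell$. The function $z_r(e^s)=(e^s+(1-R)e^{-s})/2$ is positive and convex, so $\log\ell(e^s)$ is concave. Its derivative at $s=0$ is $-\alpha n$. Hence
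\begin{equation}\label{tangent}
b^{\alpha n}\ell(b)\ \text{ is at most $1$ on $(0,\infty)$, and nondecreasing on $(0,1]$.}
\end{equation}
The second property is
\begin{equation}\label{mass}
\int_0^{b_*}\ell^q\,d\tau\gtrsim W_p(d)^q .
\end{equation}
To see it, keep only $t\in[R,R+d^{-1/2}]$ if $p<2$, and $t\in[R,2R]$ if $p=2$. There the last factor in (\ref{identity}) is $1-O(1/d)$, so $\ell\gtrsim H$. Also $F\ge\max F-O(1/d)$. By (\ref{F}), the integral is at least of order $\sqrt d\,\Lambda_p^{qd}$ in the first case, and $dR^2=d^{1/3}$ in the second.

\begin{lemma}\label{test}
Let $1<p\le2$ and $dm=f\,d\tau$, with $f$ nonincreasing and $m(1)=1$. Suppose that $b_*\le s\le a_0<1$ and $m(a_0)\le1/2$. Then $f(b_*)\ge1/2$, and
\[
c_{p,d,\mu}\gtrsim\min\left\{m(s)^{-1/p},\ \frac{a_0^d\,f(b_*)^{1/q}\,W_p(d)}{D}\right\},
\qquad D:=\int_s^2b^{-\alpha n}\,dm(b).
\]
\end{lemma}

\begin{proof}
The shell $\Omega:=\{a_0<|x|\le1\}$ satisfies $1/2\le\mu(\Omega)\le f(b_*)$. For $x\in\Omega$ let $B_x:=B(x,r|x|)$. Let $\Omega_1$ be the set of $x\in\Omega$ for which at least half of the measure of $B_x$ lies in $B(0,s)$. If $\mu(\Omega_1)\ge1/4$, then testing on $\chi_{B(0,s)}$ with $\lambda=1/2$ gives $c_{p,d,\mu}\gtrsim m(s)^{-1/p}$.

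Otherwise $\mu(\Omega\setminus\Omega_1)\ge1/4$. For $x$ in this set and $a=|x|$, by (\ref{tangent}),
\[
\mu(B_x)\le2\int_s^2K_r(b/a)\,dm(b)\lesssim V(r)D .
\]
Let $g(y):=\ell(|y|)^{q-1}\chi_{B(0,b_*)}(y)$. By (\ref{mass}),
\[
N:=\|g\|_p^p=\int_0^{b_*}\ell^q\,dm\gtrsim f(b_*)W_p(d)^q .
\]
For $b\le b_*$ we have $b\le b/a\le1$, so (\ref{tangent}) gives $\ell(b/a)\ge a_0^d\,\ell(b)$. Thus $\int_{B_x}g\,d\mu\gtrsim V(r)a_0^dN$, and $M_\mu g\gtrsim a_0^dN/D$ on $\Omega\setminus\Omega_1$. It follows that $c_{p,d,\mu}\gtrsim a_0^dN^{1/q}/D$.
\end{proof}

\begin{theorem}\label{lower}
For each $1\le p<\infty$ there is a $c(p)>0$ such that for all $d$ and all $\mu\in\mathcal R_d$,
\[
C_{p,d,\mu}\ge c_{p,d,\mu}\ge c(p)\,W_p(d).
\]
\end{theorem}

\begin{proof}
The case $p>2$ is trivial. Choose a radius at which $b^{-d/3}m(b)$ is at least half its supremum. After normalizing, we may assume that
\[
m(1)=1,\qquad m(b)\le2b^{d/3}\quad\text{for all }b>0 .
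\]
Since $f(b)b^d\le m(b)$, we also have $f(b)\le2b^{-2d/3}$.

Let $1<p\le2$. We apply Lemma \ref{test} with $s=b_*$ and $a_0=64^{-1/d}$. This is allowed, since $m(a_0)\le1/2$ and $b_*^2\le1-R^2/2\le a_0^2$ for large $d$. On $[b_*,1]$ we have
\[
f(b)\le f(b_*)^{1/q}\,(2b^{-2d/3})^{1/p}.
\]
Consequently,
\[
D\le2f(b_*)^{1/q}\int_0^1b^{-(\alpha+\frac2{3p})d}\,d\tau+2\int_1^\infty b^{-\alpha n-\frac{2d}3}\,d\tau
=\frac{2f(b_*)^{1/q}}{1-\alpha-\frac2{3p}}+\frac{2d}{\alpha n-\frac d3}.
\]
The first denominator is at least $(p-1)/(3p)$, and the second has order $d$. So $D\lesssim f(b_*)^{1/q}$, and
\[
c_{p,d,\mu}\gtrsim\min\{b_*^{-d/(3p)},\,W_p(d)\}.
\]
If $p=2$, then $b_*^{-d/6}\ge\exp(d^{1/3}/24)\gtrsim d^{1/6}$. If $p<2$, then by (\ref{identity}) and (\ref{tangent}),
\[
\Lambda_p=b_*^{1/q}\ell(b_*)^{1/n}\le b_*^{1/q-\alpha}=b_*^{-(2-p)/(3p)}<b_*^{-1/(3p)} .
\]
In both cases $b_*^{-d/(3p)}\gtrsim W_p(d)$, as required.

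Let $p=1$. For $0<|x|\le1$ we have $B(0,\delta)\subset B(x,|x|+\delta)\subset B(x/|x|,1+\delta)$. Testing on $\chi_{B(0,\delta)}$ and letting $\delta\to0$ we get, as in \cite{A1}, that $c_{1,d,\mu}\ge1/\mu(B(e_1,1))$. Integration along rays yields
\begin{align*}
\mu(B(e_1,1))&=\int_{\{\eta_1>0\}}m(2\eta_1)\,d\sigma(\eta)\\
&\le4\gamma_d\int_0^1\left[(2z)^{1/3}(1-z^2)^{1/2}\right]^{d-3}dz .
\end{align*}
The bracket attains its maximum $\sqrt3/2$ at $z=1/2$, and its logarithm has second derivative at most $-1$. Hence $\mu(B(e_1,1))\lesssim\Lambda_1^{-d}$.
\end{proof}

\begin{remark}
Numerically, $\Lambda_1\approx1.155$, $\Lambda_{1.03}\approx1.104$ and $\Lambda_{1.5}\approx1.003$. The bases obtained in \cite{AP1} for $p=1$ and $p=1.03$ are about $1.026$ and $1.005$.
\end{remark}

The hypotheses of \cite{AP1} are stated in terms of $h_u(b):=m(b)/m(ub)$. They permit singularities at the origin that (\ref{H}) excludes. We show next that the range $p<2$ is valid in that setting too, with a base that we do not optimize.

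\begin{theorem}\label{growth}
Let $1\le p<2$, $0<u<1$ and $\beta_0>0$. There exist $c>0$ and $\Lambda>1$, depending only on $p$, $u$ and $\beta_0$, with the following property. If $\mu$ is a nonzero, locally finite measure on $\mathbb R^d$ with a radial, nonincreasing density, and
\[
\sup_{b>0}h_u(b)\ge u^{-\beta_0d},\qquad\limsup_{b\to\infty}h_u(b)\le u^{-d/3},
\]
then $c_{p,d,\mu}\ge c\,\Lambda^d$.
\end{theorem}

\begin{proof}
Since $c_{1,d,\mu}\ge c_{p,d,\mu}$, we may assume that $p>1$. Let $\beta:=\min\{\beta_0/2,1/3\}$. Let $v:=u^{1/j}$, with the integer $j$ so large that $v^2\ge b_*$ and $v^4\Lambda_p>1$. Each value of $h_u$ is a product of $j$ values of $h_v$, so there is a $b_0$ with $m(vb_0)\le v^{\beta d}m(b_0)$.

As $\alpha>1/3$, the second hypothesis implies that $b^{-\alpha d}m(b)\to0$ when $b\to\infty$. This function therefore attains its maximum over $[b_0,\infty)$. Normalize so that it does so at $b=1$, with $m(1)=1$. Then $m(b)\le b^{\alpha d}$ for $b\ge b_0$. If $v\ge b_0$ we have $m(v^2)\le m(v)\le v^{\alpha d}$. If $v<b_0$ we have $m(v^2)\le m(vb_0)\le v^{\beta d}$. In either case $m(v^2)\le v^{\beta d}$, which is less than $1/2$ for large $d$.

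Apply Lemma \ref{test} with $s=a_0=v^2$. The interval $[v^2,1]$ contributes at most $v^{-2d}$ to $D$. Each interval $[2^{(i-1)/d},2^{i/d}]$, $1\le i\le d$, contributes at most $4$. Thus
\[
c_{p,d,\mu}\gtrsim\min\{v^{-\beta d/p},\ (v^4\Lambda_p)^d/d\}.\qedhere
\]
\end{proof}

\begin{remark}
In \cite[Theorem 3.4]{AP1} it is assumed that $\sup h_u\ge\vartheta^d\ge\limsup h_u$, where $u=\sqrt{2/3}$ and $\vartheta=(64/55)^{1/6}<u^{-1/3}$. So Theorem \ref{growth} applies. Under this same assumption, the base $\vartheta\,2^{-1/q}$ found there can also be explicitly increased for every $p>1$:
\begin{equation}\label{explicit}
c_{p,d,\mu}\gtrsim\min\left\{\vartheta^{1/p},\ \sqrt{9/8}\;2^{-1/q}\right\}^d .
\end{equation}
Indeed, as in \cite{AP1}, take the last point of $\{h_u\ge\vartheta^d/2\}$, or a very large one if this set is unbounded. After normalizing, $m(1)=1$, $m(u)\le2\vartheta^{-d}$, and $h_u\le2\vartheta^d$ on $(1,\infty)$. Let $B:=B(e_1,1)$. Since $K_1(b)=S(b/2)$ and $u^{-4}>2$,
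\[
\mu(B\setminus B(0,u))\le S(u/2)+2\vartheta^dS(1/2)+16\vartheta^{4d}S(1/(2u))\lesssim S(u/2).
\]
By \cite[Lemma 3.1]{CS}, $c_{p,d,\mu}\ge m(s)^{-1/p}\mu(B\cap B(0,s))/\mu(B)$ for all $s>0$. If at least half of the measure of $B$ lies in $B(0,u)$, take $s=u$ to get $c_{p,d,\mu}\gtrsim\vartheta^{d/p}$. Otherwise take $s=1/2$ to get $c_{p,d,\mu}\gtrsim m(1/2)^{1/q}S(1/4)/S(u/2)$. Now (\ref{explicit}) follows from $m(1/2)\ge2^{-d}$ and Lemma \ref{caps}.
\end{remark}

\section{Upper bounds for rotationally invariant measures}

We first prove that the unit ball is extremal in Theorem \ref{lower} when $p>1$.

\begin{lemma}\label{kernel}
{\rm(i)} For all $r>0$ and $0<b\le1$, $K_r(b)\lesssim V(r)H(b)/b$.

{\rm(ii)} If $1/d\le R\le2$, $|x|=a$ and $1\le a^{-2}\le1+R$, then $\nu_d(B(x,ar))\gtrsim a^{7d/8}V(r)$.
\end{lemma}

\begin{proof}
When $z_r(b)$ and $z_r(1)$ belong to $[0,1)$, Lemma \ref{caps} gives
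\begin{equation}\label{ratio}
\frac{K_r(b)}{V(r)}\asymp\frac{1+z_r(1)\sqrt d}{1+z_r(b)\sqrt d}\left(\frac{T_r(b)}{T_r(1)}\right)^{n/2}.
\end{equation}
We also note that $z_r(b)-z_r(1)=(b-1)(b-1+R)/(2b)$.

(i) At $R=1+b^2$ we have $K_r(b)=1/2$. Since $K_r\le1$ and $V$ is nondecreasing, it suffices to consider $R\le1+b^2$. We may also assume that $K_r(b)>0$, so (\ref{ratio}) applies. If $R\le1$, then $z_r(b)\ge b/2$. The first factor in (\ref{ratio}) is then at most $2/b$, and the second is at most $H(b)$ by (\ref{identity}).

If $1\le R\le1+b^2$, then $z_r(1)-z_r(b)\le(1-b^2)/2\le t^2$, and the last factor in (\ref{identity}) is at most $1-t^2(1-t)/16$. Since $b\le\sqrt{3(1-t)}$,
\[
\frac{b\,K_r(b)}{V(r)H(b)}\lesssim\left(1+\sqrt{3d\,t^2(1-t)}\right)e^{-nt^2(1-t)/32}\lesssim1 .
\]

(ii) We have $\nu_d(B(x,ar))=a^d\int_0^{1/a}K_r\,d\tau$. The values of $b$ with $1-1/d\le a^2b^2\le1$ form a set of $\tau$-measure $\asymp a^{-d}$. So it is enough to show that $K_r(b)\gtrsim a^{7d/8}V(r)$ for them. This is clear if $z_r(b)<0$, so let $z_r(b)\ge0$.

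Here $-R\le\Delta\le1/d$. If $\Delta\ge0$, the right side of (\ref{quot}) is at least $1-3/(2d)$. If $\Delta\le0$, it is at least $1+|\Delta|/4\ge b^{1/2}$. In both cases $(T_r(b)/T_r(1))^{n/2}\gtrsim a^{3d/4}$. Moreover $z_r(b)-z_r(1)\le(a^{-2}-1)/2$. By Bernoulli's inequality, the first factor in (\ref{ratio}) is therefore at least $a^{\sqrt d}$, which is at least $a^{d/8}$ for $d\ge64$.
\end{proof}

\begin{theorem}\label{ball}
For $1<p<\infty$ we have $c_{p,d,\nu_d}\asymp C_{p,d,\nu_d}\asymp W_p(d)$.
\end{theorem}

\begin{proof}
By Theorem \ref{lower}, only $C_{p,d,\nu_d}\lesssim W_p(d)$ remains. Let $g\ge0$ vanish outside the unit ball, and let $m$ be the restriction of $\tau$ to $[0,1]$. Put $G_\omega(b):=M_{\mathbb S}[g(b\,\cdot)](\omega)$. By Lemma \ref{sphere},
\begin{equation}\label{G}
\int\|G_\omega\|_{L^p(m)}^p\,d\sigma(\omega)\lesssim\|g\|_{L^p(\nu_d)}^p .
\end{equation}
Let $x=a\omega$, with $0<a\le1$ and $|\omega|=1$, and let $B:=B(x,ar)$. Spheres about the origin meet $B$ in caps centered on the direction $\omega$, so
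\begin{equation}\label{slices}
\int_Bg\,d\nu_d\le\int_0^1K_r(b/a)\,G_\omega(b)\,d\tau(b).
\end{equation}
We estimate the $\nu_d$-average of $g$ over $B$ in three cases.

Suppose that $R\le1/d$ or $a^2(1+R)\le1$. Then a fixed proportion of the volume of $B$ lies in the unit ball. Indeed, for $|y|\le1$, the point $x-ary$ lies there if $\langle y,\omega\rangle\ge1/(2\sqrt d)$ in the first situation, and if $\langle y,\omega\rangle\ge0$ in the second. The proportion is thus at least $(1-2^{-d})S(d^{-1/2})\gtrsim1$. So the average is $O(Mg(x))$, where $M$ is the maximal operator of Lebesgue measure.

Suppose that $R\ge2$. Then $V(r)\ge1/2$, so $K_r\le2\min\{K_r,V(r)\}$. By (\ref{onedim}), the average is at most $2\,\mathcal UG_\omega(a)$.

In the remaining case Lemma \ref{kernel} (ii) applies. For $b\ge a$ we have $K_r(b/a)\le V(r)$, so by (\ref{onedim}) this part of (\ref{slices}) contributes at most $\mathcal UG_\omega(a)$ to the average. By H\"older's inequality and Lemmas \ref{kernel} (i) and \ref{laplace}, the part $b\le a$ of (\ref{slices}) is at most
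\[
\left(a^d\int_0^1K_r^q\,d\tau\right)^{1/q}\|G_\omega\|_{L^p(m)}\lesssim a^{d/q}\,V(r)\,W_p(d)\,\|G_\omega\|_{L^p(m)} .
\]

Combining the three cases,
\[
M_{\nu_d}g(a\omega)\lesssim Mg(a\omega)+\mathcal UG_\omega(a)+W_p(d)\,a^{\frac d8-\frac dp}\,\|G_\omega\|_{L^p(m)} .
\]
Since $\int_0^1a^{pd/8-d}\,d\tau(a)=8/p$, the result follows from Stein's dimension free bound for $M$, the boundedness of $\mathcal U$, and (\ref{G}).
\end{proof}

The measure $\nu_d$ satisfies the hypotheses of \cite[Theorem 3.4]{AP1}. Hence neither that theorem nor Theorem \ref{growth} can be extended to give exponential growth for any $p\ge2$. We now turn to the opposite extreme, where no monotonicity is needed.

\begin{theorem}\label{upper}
Every nonzero, locally finite, rotationally invariant Borel measure $\mu$ on $\mathbb R^d$ satisfies $c_{1,d,\mu}\le C\sqrt d\,(2/\sqrt3)^d$, with $C$ an absolute constant.
\end{theorem}

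\begin{proof}
Let $0\le g\in L^1(\mu)$. We dominate $M_\mu g$ on the support of $\mu$ by a sum of five operators, and bound the weak type $(1,1)$ constant of each. Write $x=a\omega$ for the center of a ball $B=B(x,\rho)$, $y=b\eta$ for a point of $B$, and $\varphi$ for the angle between the unit vectors $\omega$ and $\eta$.

\emph{Step 1: balls with $\rho\ge a$.} Such a ball contains the origin, and a proportion at least $S(1/2)=V(1)$ of each sphere $\{|y|=b\}$ with $b\le a$. So the average of $g$ is at most $\|g\|_1/(V(1)m(a))$. Since $m(\{a:m(a)\le s\})\le s$, the constant is at most $1/V(1)\asymp\sqrt d\,\Lambda_1^d$.

From now on $\rho=ar$ with $r<1$, so $\varphi<\pi/2$ and $\sin\varphi\le r$. We split the integral over $B$ according to the position of $y$, always dividing by $\mu(B)$.

\emph{Step 2: points with $\sin\varphi\ge1/(4d)$.} For $y\in B$ we have $K_r(b/a)\ge V(|\omega-\eta|)\ge V(\sin\varphi)$. Hence
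\[
\chi_B(y)\le\frac{\min\{K_r(b/a),V(r)\}}{V(\sin\varphi)} .
\]
By (\ref{onedim}), these points contribute at most $\mathcal U[Lg(\cdot\,\omega)](a)$, where
\[
Lg(b\omega):=\int_{\{\varphi_0\le\varphi<\pi/2\}}\frac{g(b\eta)}{V(\sin\varphi)}\,d\sigma(\eta),\qquad\sin\varphi_0=\frac1{4d}.
\]
Using the weak type inequality for $\mathcal U$ on each ray, we see that the constant is at most twice the $L^1(\mu)$ norm of $L$. This norm is
\[
\gamma_d\int_{\varphi_0}^{\pi/2}\frac{\sin^{d-2}\varphi}{V(\sin\varphi)}\,d\varphi
\asymp d\int_{\varphi_0}^{\pi/2}\left(\frac{3+\cos^2\varphi}4\right)^{-n/2}\frac{d\varphi}{\sin\varphi}.
\]
The range $\varphi\ge\pi/6$ gives $O(\sqrt d\,\Lambda_1^d)$. The range $\varphi<\pi/6$ gives $O(d^2(16/15)^{d/2})$, which is $O(\Lambda_1^d)$.

In the next two steps the quotients involved are right continuous in $\rho$. So we may use rational radii, and then, by monotone convergence, finitely many radii. We let $E$ be a bounded Borel subset of the set where the operator exceeds $\lambda$. For $x\in E$, we let $\rho_x$ be the largest radius whose quotient exceeds $\lambda$, and we put $v_x:=\mu(B(x,\rho_x))$.

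\emph{Step 3: points with $2a\sin\varphi\le|x-y|$.} Since $a\sin\varphi$ is the distance from $x$ to the line $\mathbb Ry$, these points lie in one of the two sets
\[
P^\pm(x,\rho):=\left\{y\in B(x,\rho):\pm\langle x-y,\eta\rangle\ge\tfrac{\sqrt3}2|x-y|\right\}.
\]
We treat each sign separately, using the angle argument behind Besicovitch's theorem. Successively choose $x_i\in E$, outside the balls already selected, with $\rho_{x_i}$ as large as possible. After finitely many choices the selected balls cover $E$. Suppose that $y\in P^+(x_i,\rho_{x_i})\cap P^+(x_j,\rho_{x_j})$ with $i<j$. Then $x_i-y$ and $x_j-y$ form an angle of at most $\pi/3$, or one of them is zero. Thus
\[
|x_i-x_j|\le\max\{|x_i-y|,|x_j-y|\}\le\rho_{x_i},
\]
contrary to the choice of $x_j$. So these sets are disjoint, and $\lambda\mu(E)\le\lambda\sum v_{x_i}\le\|g\|_1$. The same holds for $P^-$.

\emph{Step 4: the remaining points.} They satisfy $|x-y|<2a\sin\varphi<a/(2d)$. Replacing $\rho$ by $\min\{\rho,a/(2d)\}$ retains all of them and does not increase $\mu(B)$. So we need only radii $\rho<a/d$. In the identity
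\begin{equation}\label{chord}
|x-y|^2=(a-b)^2+ab\,|\omega-\eta|^2
\end{equation}
the last term is then at least $\frac45a^2\sin^2\varphi\ge\frac15|x-y|^2$, whence $|a-b|\le0.9\rho$. It therefore suffices to consider the operator
\[
\sup_{\rho<|x|/d}\frac1{\mu(B(x,\rho))}\int_{P(x,\rho)}g\,d\mu,\qquad P(x,\rho):=\{y\in B(x,\rho):|b-a|\le0.9\rho\}.
\]
Write $P_x:=P(x,\rho_x)$ and
\[
P_x^*:=\{y\in B(x,(1+1/d)\rho_x):|b-a|\le0.95\rho_x\}.
\]
By (\ref{chord}), the section of $B(x,\rho)$ at radius $b$ projects onto a cap of $\mathbb S^{d-1}$ with squared chordal radius $(\rho^2-(a-b)^2)/(ab)$. For $|b-a|\le0.95\rho$, replacing $\rho$ by $(1+1/d)\rho$ multiplies this quantity by at most $1+31/d$. By the first claim of Lemma \ref{caps},
\begin{equation}\label{micro}
\mu(P_x^*)\le e^{16}v_x .
\end{equation}

Let $E_j:=\{x\in E:2^{-j-1}<\rho_x\le2^{-j}\}$. We claim that for all $j$ and $y$,
\begin{equation}\label{scale}
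\int_{E_j}\frac{\chi_{P_x}(y)}{v_x}\,d\mu(x)\lesssim d^2 .
\end{equation}
Put $h:=2^{-j}$, and suppose that $x\in E_j$ and $y\in P_x$. The number $s:=\rho_x/\sqrt{ab}$ satisfies
\[
\max\{|\omega-\eta|,\,h/(4b)\}\le s\le2h/b .
\]
Since $\rho_x<a/d$, the sections of $B(x,\rho_x)$ at radii in $I_a:=[a-h/d,a+h/d]$ project onto caps of chordal radius at least $(1-O(1/d))s$. Hence $v_x\gtrsim V(s)\,m(I_a)$, and the integral in (\ref{scale}) is at most a constant times
\[
\int_{\{|a-b|\le h\}}\frac{dm(a)}{m(I_a)}\ \int_{\{|\omega-\eta|\le2h/b\}}\frac{d\sigma(\omega)}{V(\max\{|\omega-\eta|,h/(4b)\})} .
\]
The first factor is at most $2d$, as we see by cutting its domain into intervals of length $h/d$. The second equals $1+\log[V(2h/b)/V(h/(4b))]\le1+n\log8$. This proves (\ref{scale}).

We finish with a continuous version of the selection argument of \cite{StSt}; see also \cite{NT}. Let $J:=\lceil\log_2(4d)\rceil$. In order of increasing $j$, define
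\[
\Phi_j(x):=\sum_{i\le j-J}\int_{E_i'}\frac{\chi_{P_z^*}(x)}{v_z}\,d\mu(z),\qquad E_j':=\{x\in E_j:\Phi_j(x)\le1\},
\]
and let $E':=\bigcup_jE'_j$. Chebyshev's inequality and (\ref{micro}) give
\[
\mu(E\setminus E')\le\int_{E'}\frac{\mu(P_z^*)}{v_z}\,d\mu(z)\le e^{16}\mu(E').
\]
Given $y\in\bigcup_{z\in E'}P_z$, let $j$ be the largest index such that $y\in P_x$ for some $x\in E_j'$, and fix such an $x$. If $z\in E_i'$ with $i\le j-J$, and $y\in P_z$, then $|x-y|\le\rho_x\le\rho_z/d$, so $x\in P_z^*$. Applying (\ref{scale}) to the other $J$ indices, we get
\[
\int_{E'}\frac{\chi_{P_z}(y)}{v_z}\,d\mu(z)\le\Phi_j(x)+O(Jd^2)\lesssim d^2\log d .
\]
Integration against $g(y)\,d\mu(y)$ yields $\lambda\mu(E')\lesssim d^2\log d\,\|g\|_1$. The constant in this step is thus $O(d^2\log d)$, and the proof is complete.
\end{proof}

The next two examples settle the remaining cases of (\ref{extremes}).

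\begin{example}\label{power}
Let $m(b)=b^{d/3}$, so $\mu\in\mathcal R_d$ has density proportional to $|y|^{-2d/3}$. We show that $c_{1,d,\mu}\lesssim\Lambda_1^d$. For $1/2\le r\le1$ and $|s|\le d^{-1/2}$ we have $K_r(e^s)\asymp d^{-1/2}T_r(e^s)^{n/2}$, and $\log T_r(e^s)$ has bounded second derivative in $s$. Hence $K_r(e^s)K_r(e^{-s})\gtrsim V(r)^2$. Pairing $s$ with $-s$ and using the inequality between the arithmetic and geometric means, we get for $|x|=a$ that
\[
\mu(B(x,ar))=m(a)\,\frac d3\int_{\mathbb R}K_r(e^s)e^{sd/3}\,ds\gtrsim\sqrt d\,V(r)\,m(a).
\]
With $r=1$, this saves a factor $\sqrt d$ in Step 1 above. In Step 2, points with $\varphi\ge\pi/6$ occur only if $r\ge1/2$. Since $V(r)\ge V(\sin\varphi)$, they contribute at most a constant times
\[
\frac1{\sqrt d\,m(a)}\int Lg(b\omega)\,dm(b).
\]
Arguing on each ray as in Step 1, this has weak type constant $O(\|L\|/\sqrt d)=O(\Lambda_1^d)$. All the other terms in the preceding proof are already $O(\Lambda_1^d)$.
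\end{example}

\begin{example}\label{peak}
Let $\varepsilon:=\nu_d(B(e_1,1))=2\nu_d(\{y_1\ge1/2\})\le2V(1)$. Choose $\delta>0$ with $\delta^d\le\varepsilon$ and $\nu_d(B(e_1,1+\delta))\le2\varepsilon$. Let $\mu$ be $\nu_d$ plus a mass $\varepsilon$ spread uniformly over $B(0,\delta)$, and let $g=\chi_{B(0,\delta)}$. Then $\|g\|_p^p\le2\varepsilon$, and the balls $B(x,|x|+\delta)$ show that $M_\mu g\ge1/3$ on $B(0,1)$. Hence $c_{p,d,\mu}\gtrsim\varepsilon^{-1/p}\gtrsim(\sqrt d\,\Lambda_1^d)^{1/p}$.
\end{example}

\begin{corollary}\label{main}
For every $1\le p<\infty$,
\[
\inf_{\mu\in\mathcal R_d}c_{p,d,\mu}\asymp W_p(d)
\qquad\text{and}\qquad
\sup_{\mu\in\mathcal R_d}c_{p,d,\mu}\asymp d^{\frac1{2p}}\left(\frac2{\sqrt3}\right)^{d/p}.
\]
For $p>1$, both statements remain true if $\mathcal R_d$ is replaced by the class of finite measures with bounded, radially decreasing densities.
\end{corollary}

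\begin{proof}
For the infimum, combine Theorem \ref{lower} with Theorem \ref{ball} if $p>1$, and with Example \ref{power} if $p=1$. For the supremum, combine Example \ref{peak} with Theorem \ref{upper} and the inequality $c_{p,d,\mu}\le c_{1,d,\mu}^{1/p}$.
\end{proof}

\end{document}
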